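\documentclass[11pt,a4paper]{report}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathfrak H}
\newcommand{\OO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\bq}{\mathbf q}
\newcommand{\bff}{\mathbf f}
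\newcommand{\bU}{\mathbf U}
\newcommand{\bL}{\mathbf L}
\newcommand{\pp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\I}{\mathrm i}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}

\title{The range of higher Green's functions at CM points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $z_1,z_2$ be points of the upper half plane lying in two different imaginary quadratic fields. The conjecture of Gross and Zagier, now a theorem, says that the normalized value at $(z_1,z_2)$ of a principal higher Green function is the logarithm of an algebraic number. We determine which numbers occur. In every weight the values are exactly the numbers $r\log|\alpha|$, where $r$ is rational and $\alpha$ lies in a ring class field of the CM field $\Q(z_1,z_2)$ and is a unit away from the primes at which both points have supersingular reduction. In level one we also give the prime factorization of each individual value.
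\end{abstract}

\chapter*{Introduction}

For an integer $k>1$ let
\[
G_k^{\HH}(z_1,z_2)=-2\mathcal Q_{k-1}\bigl(\cosh\operatorname{dist}(z_1,z_2)\bigr),
\]
where $\mathcal Q_{k-1}$ is the Legendre function of the second kind and the distance is hyperbolic. The sum of $G_k^\HH(z_1,\gamma z_2)$ over a congruence subgroup $\Gamma\subset PSL_2(\Z)$ is the higher Green function $G_k^{\HH/\Gamma}$ of weight $2k$. We are concerned with the following combinations of its Hecke translates.

Let $V=M_2(\Q)$, with the quadratic form $\det$, and let $\cS$ be the space of Schwartz functions on its finite adelic points. The group $SL_2(\Z)$ acts on $\cS$ on the right by the Weil representation. Take $\varphi\in\cS$ and a weakly holomorphic modular form $f$ of weight $2-2k$ for some congruence subgroup. Writing $\Av_\kappa$ for the mean value over $\kappa\in SL_2(\Z)$, put
\begin{gather*}
\bff=\Av_\kappa\,(f|\kappa)\otimes(\varphi|\kappa)=\sum_m\phi_m\,q^{-m}\qquad(\phi_m\in\cS),\\
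G_{f,\varphi}(z_1,z_2)=\sum_{m>0}m^{k-1}\sum_{x\in V,\ \det x=m}\phi_m(x)\,G_k^\HH(z_1,xz_2).
\end{gather*}
We call $f$ rational if its Fourier coefficients at $\infty$ are rational, and $\varphi$ rational if its values are.

\begin{defn*}
A \emph{principal Green function} of weight $2k$ is a finite sum of functions $G_{f,\varphi}$ with $f$ and $\varphi$ rational.
\end{defn*}

These are the rational principal Green functions of \cite{BLY25} for the space $V$. They include the combinations attached in \cite{GZ86,GKZ87} to relations among the coefficients of cusp forms on $\Gamma_0(N)$. For example, if $f=\sum c(m)q^m$ has level one and $\varphi$ is the characteristic function of $M_2(\widehat\Z)$, then $G_{f,\varphi}=2G_f$, where
\[
G_f=\sum_{m>0}c(-m)\,m^{k-1}\,G_k^{\HH/PSL_2(\Z)}\big|T_m .
\]

\begin{conjecture}[Gross--Zagier]
If $G$ is principal of weight $2k$ and finite at a pair of CM points $z_1,z_2$ of discriminants $D_1,D_2$, then $(D_1D_2)^{\frac{k-1}2}G(z_1,z_2)$ is the logarithm of an algebraic number.
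\end{conjecture}

Mellit \cite{Mel08} proved this for $G_2^{\HH/PSL_2(\Z)}(z_1,\I)$ by constructing higher Chow cycles. Points in the same quadratic field were treated in \cite{Zha97} (conditionally), \cite{Via11} and \cite{BEY21}. The proof was completed by Li \cite{Li23} and by Bruinier, Li and Yang \cite{BLY25}, and a motivic interpretation is given in \cite{BF25}. For different fields these papers show that the algebraic number is a root of an element of an abelian extension of $\Q(z_1,z_2)$. The papers \cite{Li22,BLY25} also factor the product of these numbers over a Galois orbit.

We replace this inclusion by an equality. Fix $z=(z_1,z_2)$ such that the imaginary quadratic fields $K_i=\Q(z_i)$ are \emph{different}. Every $G_{f,\varphi}$ is then finite at $z$. Put $D=D_1D_2$, $F=\Q(\sqrt D)$ and $E=K_1K_2$. We need three more objects.
\begin{enumerate}
\item $H_\infty$ is the abelian extension of $E$ with group $\widehat E^\times/E^\times\widehat F^\times$. It is the union of the ring class fields of the $\OO_F$-orders of $E$.
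\item $\Sigma$ is the set of primes which split neither in $K_1$ nor in $K_2$.
\item $\mathcal U$ is the group of elements of $H_\infty^\times$ which are units at all primes not above $\Sigma$.
\end{enumerate}

\begin{thmA}
For every $k>1$,
\[
\bigl\{D^{\frac{k-1}2}G(z_1,z_2)\bigm| G\text{ principal of weight }2k\bigr\}
=\bigl\{r\log|\alpha|\bigm| r\in\Q,\ \alpha\in\mathcal U\bigr\}.
\]
\end{thmA}

So the set of values does not depend on the weight, and the logarithm of every unit of $H_\infty$ occurs in every weight. The inclusion ``$\supset$'' is a converse to the conjecture, and we know of no earlier result in this direction. For the points of the numerical example in \cite{Mel08} we obtain:

\begin{cor*}
Let $k>1$ and let $p$ be a prime. There is a principal $G$ of weight $2k$ with $28^{\frac{k-1}2}G\bigl(\frac{-1+\sqrt{-7}}2,\I\bigr)=\log p$ if and only if $p=7$ or $p\equiv3,19,27\pmod{28}$.
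\end{cor*}

The proof also factors the individual values. Let $A_i=\C/(\Z+\Z z_i)$, viewed over $\Qb$. Let $w$ be a valuation of $\Qb$, let $\bar w$ be its complex conjugate, and let $A_{i,w}$ be the reduction of $A_i$ at $w$. The field $E$ acts on $\Hom(A_{2,w},A_{1,w})\otimes\Q$ by $(a_1a_2)x=a_1x\bar a_2$ for $a_i\in K_i$, and there is a unique $F$-quadratic form $Q$ with $\Tr Q=\deg$. Let $\mu_w(x)$ be the largest $\nu$ such that $x$ lifts to a homomorphism modulo the elements of valuation $\ge\nu$. For $t\in F$ with conjugate $t'$ put
\[
r_k(t)=D^{\frac{k-1}2}\,(t+t')^{k-1}P_{k-1}\Bigl(\frac{t'-t}{t'+t}\Bigr)\in\Q,
\]
where $P_{k-1}$ is the Legendre polynomial.

\begin{thmB}
Let $f=\sum c(m)q^m$ be rational, of level one and weight $2-2k<0$. Let $\beta=\exp\bigl(D^{\frac{k-1}2}G_f(z_1,z_2)\bigr)$. Then for every $w$
\[
w(\beta)=\frac{n_w+n_{\bar w}}2,\qquad
n_w=\sum_{0\ne x\in\Hom(A_{2,w},A_{1,w})}c(-\deg x)\,r_k(Q(x))\,\mu_w(x).
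\]
\end{thmB}

This is the analogue in higher weight of the formula for the valuation of $j(z_1)-j(z_2)$ in \cite{GZ85}. We do not treat the case $K_1=K_2$, and we give no bound for the level of $G$ in Theorem A.

The method is as follows. The point $z$ gives a non-holomorphic theta series of weight one over $F$. It defines a class in a coherent $H^1$ with compact supports of a Hilbert modular surface, and the values of Green functions are periods of this class along modular curves. We prove that for each fixed $k$ these periods determine a class. Since the cohomology has a rational structure, the span of the values is independent of $k$, and we can compute it for $k=1$, where the values come from Borcherds products.

The use of Hilbert theta series and Rankin--Cohen operators in this problem comes from \cite{GKZ87,Li23,BLY25}. The passage to a larger quadratic space is the embedding trick of \cite{Bor98}, applied to Green functions in \cite{Via11,Li23}. Logarithms of units appear for modular forms of weight one over $\Q$ in \cite{DL15,Via19}, and Horawa \cite{Hor20} conjectured that they govern the rational structure of $H^1$ in the Hilbert case. For automatic convergence of formal modular forms in another setting see \cite{BR15}.

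There are three chapters. The first introduces the cohomology group and proves that modular curves detect its classes. The second shows that the span of the values does not depend on the weight. The third computes this span and proves Theorems A and B. The results of \cite{Li23,BLY25} are not used.

\chapter{Hilbert modular surfaces}

In Section \ref{s:not} we define a space $\cC$ whose elements are given by a harmonic form together with a formal Fourier series at each cusp. In Section \ref{s:res} we pair $\cC$ with weakly holomorphic elliptic modular forms and state that the pairing separates classes (Theorem \ref{t:det}). The proof occupies Sections \ref{s:conv} and \ref{s:glue}. Section \ref{s:rat} gives $\cC$ a rational structure.

\section{Notations}\label{s:not}

Let $\OO$ be the ring of integers of $F$ and $\fd$ its different. For $t\in F$ put $t_1=t$ and $t_2=t'$. For $\tau\in\HH^2$ put $v_i=\operatorname{Im}\tau_i$ and $\bq^t=e(t_1\tau_1+t_2\tau_2)$, where $e(x)=e^{2\pi\I x}$. A hat denotes finite adelic points. Let $\mathsf G=SL_2(F)$, let $\mathsf B$ be its upper triangular subgroup, and let
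\[
n(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad
d(a)=\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix},\qquad
S=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
The group $\mathsf G$ acts on functions and differential forms on $\HH^2$ in weight one: $s|\gamma=\Nm(c\tau+d)^{-1}\gamma^*s$. If every vector of a representation of $\mathsf G$ is fixed by some $\Gamma(N)\subset SL_2(\OO)$, we extend the action to $SL_2(\widehat F)$ by continuity.

Identify $\Q^2$ with $H_1(A_i,\Q)=K_i$ by $(a,b)\mapsto a-bz_i$. Then $V=\Hom(H_1(A_2,\Q),H_1(A_1,\Q))$. The rule $(a_1a_2)x=a_1x\bar a_2$ makes $V$ a line over $E$, and $\det=\Tr Q$ for a unique $F$-valued form $Q$ with $Q(ax)=a\bar aQ(x)$. The numbers $Q(x)_1\le0$ and $Q(x)_2\ge0$ are the determinants of the antilinear and the linear part of $x$. Hence for $\det x>0$
\begin{equation}\label{e:cosh}
\cosh\operatorname{dist}(z_1,xz_2)=\bigl(Q(x)_2-Q(x)_1\bigr)/\det x .
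\end{equation}

For $\sigma\in\Gal(\Qb/\Q)$ the curves $A_i^\sigma$ give in the same way a space $V^\sigma$, negative at one real place $i(\sigma)$ of $F$ and positive at the other. Tate modules identify $\widehat{V^\sigma}$ with $\widehat V$. Let $E^1$ be the kernel of the norm from $E$ to $F$. By the theory of complex multiplication, if $\sigma\in\Gal(\Qb/E)$ corresponds to the idele $s$, then
\begin{equation}\label{e:rec}
V^{\sigma'\sigma}=h_\sigma V^{\sigma'}\subset\widehat V\quad\text{for all }\sigma',\qquad h_\sigma=s/\bar s,
\end{equation}
for the appropriate sign of the Artin map. By Hilbert's Theorem 90, $\sigma\mapsto h_\sigma$ identifies $\Gal(H_\infty/E)$ with $\widehat E^1/E^1$.

For $\varphi\in\cS$ and $i=i(\sigma)$ put
\[
\xi_\sigma(\varphi)=\bar\partial\Bigl(\varphi(0)\log v_i-\sum_{0\ne x\in V^\sigma}\varphi(x)\,\Gamma\bigl(0,4\pi|Q(x)_i|v_i\bigr)\,\bq^{Q(x)}\Bigr).
\]
This is $\frac\I2v_i^{-2}d\bar\tau_i$ times the Siegel theta series of $V^\sigma$ over $F$. Therefore $\xi_\sigma(\varphi)|\gamma=\xi_\sigma(\varphi|\gamma)$ for the Weil representation of $\mathsf G$ on $\cS$, which extends that of $SL_2(\Z)$. In it $S$ acts by the Fourier transform, and for $x\in V$
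\[
(\varphi|n(b))(x)=e(\Tr bQ(x))\,\varphi(x),\qquad(\varphi|d(a))(x)=\Nm(a)\,\varphi(x/a).
\]

Let $\cA$ be spanned by the forms $\xi_\sigma(\varphi)$ and by the cuspidal harmonic $(0,1)$-forms of weight one for congruence subgroups. Every $\xi\in\cA$ is $\bar\partial u_\xi$ for a unique function
\[
u_\xi=\beta_1\log v_1+\beta_2\log v_2+\sum_{i=1,2}\ \sum_{t_i<0<t_{3-i}}b(t)\,\Gamma(0,4\pi|t_i|v_i)\,\bq^t .
\]
Here $t$ runs over a lattice and $b(t)=O(|\Nm t|^C)$. For $g\in\mathsf B$ the difference $u_{\xi|g}-u_\xi|g$ is constant.

A \emph{formal form} is a family $\Phi=(\Phi_\gamma)_{\gamma\in\mathsf G}$ of formal series $\Phi_\gamma=\sum_{t\gg0}a_\gamma(t)\bq^t$ such that, for some $N$,
\begin{equation}\label{e:fam}
\Phi_{g\gamma g'}=\Phi_\gamma|g'\qquad(g\in\Gamma(N),\ g'\in\mathsf B).
\end{equation}
Formal forms make up a space $\cW$ with the action $(\Phi|g)_\gamma=\Phi_{g\gamma}$.

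Suppose that $s$ is a smooth function, invariant under a congruence subgroup, with $\xi=\bar\partial s\in\cA$. Then $s|\gamma-u_{\xi|\gamma}$ is holomorphic and periodic, and a group of units of finite index changes it only by constants. By Koecher's argument it is a constant plus a series $\Phi(s)_\gamma$ with totally positive exponents. Since units fix the constant term, we also see that
\begin{equation}\label{e:beta}
\beta_1=\beta_2\quad\text{for every }\xi|\gamma .
\end{equation}
We define
\[
\cC=(\cA\oplus\cW)\big/\{(\bar\partial s,\Phi(s))\},\qquad c_\sigma(\varphi)=(\xi_\sigma(\varphi),0)\in\cC .
\]
The image of $\cW$ in $\cC$ is $\cC_0=\cW/M$, where $M$ is the space of holomorphic modular forms of weight one. We write $\cC(N)$, $\cW(N)$, \dots\ for the $\Gamma(N)$-invariants.

\section{Restriction to modular curves}\label{s:res}

From now on $k=1$ is allowed, and $j=k-1$. Let $\cF_k$ be the space of weakly holomorphic forms of weight $2-2k$ for congruence subgroups of $SL_2(\Z)$. For $k=1$ we require in addition that the constant terms at all cusps vanish. The Rankin--Cohen operator
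\[
Rs=\frac{D^{j/2}}{(2\pi\I)^j}\sum_{a=0}^j(-1)^a\binom ja^2\,\partial_1^a\partial_2^{j-a}s\,\Big|_{\tau_1=\tau_2}
\]
takes functions of weight one on $\HH^2$ to functions of weight $2k$ on $\HH$ and commutes with $SL_2(\Q)$. We have $R\bq^t=r_k(t)q^{\Tr t}$.

Let $\xi\in\cA$. There is a smooth modular form $h$ of weight $2k$ such that all the functions $h_\kappa^+=h|\kappa-Ru_{\xi|\kappa}$, $\kappa\in SL_2(\Z)$, are holomorphic on $\HH$ and meromorphic at $\infty$. Indeed, the obstruction lies in $H^1$ of a line bundle on a compact modular curve, and it disappears when poles of high order are allowed. For $f\in\cF_k$ put
\[
\{f,(\xi,\Phi)\}=\Av_\kappa\CT\bigl[(f|\kappa)\,(R\Phi_\kappa-h_\kappa^+)\bigr],
\]
where $\CT$ is the constant term. By the residue theorem this does not depend on $h$. Taking $h=Rs$ shows that it is a pairing of $\cF_k$ with $\cC$.

We shall need a version which involves only some of the cusps. For $n_0\ge1$ let $\Lambda$ be the ring obtained from $\Z+n_0\OO$ by inverting the non-zero integers prime to $n_0$. It is semilocal, and $\Lambda=F$ if $n_0=1$. The group $\Lambda^\times$ contains $1+n_0\OO$, is dense in $\R^2$, and generates $\Lambda$ additively. Put $\mathsf G'=SL_2(\Lambda)$ and $\mathsf B'=\mathsf B\cap\mathsf G'$. A \emph{formal form on $\mathsf G'$} is a family $(\Phi_\gamma)_{\gamma\in\mathsf G'}$ which satisfies \eqref{e:fam} for $g'\in\mathsf B'$ and some multiple $N$ of $n_0$. For such a family and $\gamma\in\mathsf G'$ the number $\{f,(\xi,\Phi)|\gamma\}$ still makes sense.

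\begin{thm}\label{t:det}
Fix $k\ge1$. Let $\xi\in\cA$ and let $\Phi$ be a formal form on $\mathsf G'$. Suppose that $\{f,(\xi,\Phi)|\gamma\}=0$ for all $f\in\cF_k$ and $\gamma\in\mathsf G'$. Then there is a smooth function $s$, invariant under a congruence subgroup, with $\bar\partial s=\xi$ and $\Phi(s)_\gamma=\Phi_\gamma$ for all $\gamma\in\mathsf G'$.
\end{thm}

Taking $n_0=1$, or applying the theorem to a difference, we obtain:

\begin{cor}\label{c:det}
Fix $k\ge1$ and let $c\in\cC$.
\begin{enumerate}
\item If $\{f,c|\gamma\}=0$ for all $f\in\cF_k$ and $\gamma\in\mathsf G$, then $c=0$.
\item Let $\Phi$ be a formal form on $\mathsf G'$. If $\{f,c|\gamma\}=\{f,(0,\Phi)|\gamma\}$ for all $f\in\cF_k$ and $\gamma\in\mathsf G'$, then $c$ is represented by an element of $\cW$ which extends $\Phi$.
\end{enumerate}
\end{cor}

We begin the proof of the theorem. Fix a group $\Gamma=\Gamma(N)\subset\mathsf G'$ which leaves $\xi$ and $\Phi$ invariant. By Serre duality, as in \cite{Bor99}, a collection of Laurent series at the cusps which is orthogonal to all weakly holomorphic forms of weight $2-2k$ comes from a weakly holomorphic form of weight $2k$. So for each $\gamma\in\mathsf G'$ the hypothesis gives a smooth form $h$ for $\gamma^{-1}\Gamma\gamma\cap SL_2(\Z)$ with
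\begin{equation}\label{e:h}
h|\kappa=Ru_{\xi|\gamma\kappa}+R\Phi_{\gamma\kappa}+h_\kappa(0)\qquad(\kappa\in SL_2(\Z)).
\end{equation}
The $h_\kappa(0)$ are constants, and they vanish if $k>1$. In particular the series $R\Phi_{\gamma\kappa}$ converge on $\HH$.

\section{Convergence}\label{s:conv}

\begin{lem}\label{l:sturm}
There are constants $C$ and $m_1$, depending only on $k$, with the following property. In \eqref{e:h} write $R\Phi_{\gamma\kappa}=\sum_{m>0}h_\kappa(m)q^m$, and suppose that $|Ru_{\xi|\gamma\kappa}(x+\I y)|\le Z$ for all $\kappa$ and $\frac14\le y\le4$. Then
\[
\Av_\kappa\sum_{m>0}|h_\kappa(m)|^2e^{-16\pi m}\le C\Bigl(Z^2+\Av_\kappa\sum_{0<m\le m_1}|h_\kappa(m)|^2\Bigr).
\]
\end{lem}

\begin{proof}
Put $g_\kappa=h|\kappa-h_\kappa(0)$. Let $I(a)$ be the integral of $\Av_\kappa|g_\kappa|^2$ over the rectangle $|x|\le\frac12$, $a\le y\le4$. Integrating the square of the absolute value of
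\[
h_{\kappa S}(0)-h_\kappa(0)\tau^{-2k}=g_\kappa|S-g_{\kappa S}
\]
over a small disc around $\I$ gives $\Av_\kappa|h_\kappa(0)|^2\ll I(\frac12)$. The rectangle for $a=\frac14$ is covered by finitely many $SL_2(\Z)$-translates of the rectangle for $a=\frac12$. Hence $I(\frac14)\ll I(\frac12)$. By Parseval's formula the sums
\[
I^+(a)=\Av_\kappa\sum_{m>0}|h_\kappa(m)|^2\int_a^4e^{-4\pi my}\,dy
\]
satisfy $I^+(\frac14)\ll I^+(\frac12)+Z^2$. The $m$-th term of $I^+(\frac12)$ is at most $e^{-\pi m}$ times that of $I^+(\frac14)$. So for large $m_1$ the terms with $m>m_1$ can be absorbed in the left hand side.
\end{proof}

\begin{prop}\label{p:conv}
The series $\Phi_\gamma$, $\gamma\in\mathsf G'$, converge on $\HH^2$.
\end{prop}

\begin{proof}
Let $\fa_\gamma$ be the fractional ideal generated by the first column of $\gamma$. The exponents of $\Phi_\gamma$ and $u_{\xi|\gamma}$ lie in $N^{-1}\fa_\gamma^2\fd^{-1}$. Call $|\Nm t|/\Nm\fa_\gamma^2$ the \emph{size} of the pair $(\gamma,t)$. The size and the number $|a_\gamma(t)|/\Nm\fa_\gamma$ do not change when $(\gamma,t)$ is replaced by $(g\gamma d(a)n(b),a^2t)$ with $g\in\Gamma$ and $d(a)n(b)\in\mathsf B'$. The set $\Gamma\backslash\mathsf G'/\mathsf B'$ is finite. Therefore
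\[
\mathfrak m(X)=1+\sup\bigl\{|a_\gamma(t)|/\Nm\fa_\gamma\bigm|(\gamma,t)\text{ has size}\le X\bigr\}
\]
is finite. We shall find $\vartheta<1$ and $C$ such that for large $X$
\begin{equation}\label{e:recur}
\mathfrak m(X)\le X^C\,\mathfrak m(\vartheta X).
\end{equation}
This gives $\log\mathfrak m(X)=O(\log^2X)$, which implies convergence.

Let $(\gamma_0,t_0)$ have large size $X$. We may suppose that $\gamma_0$ belongs to a fixed finite set and, using units, that both conjugates of $t_0$ are of order $X^{1/2}$. Let $\delta$ generate the elements of trace zero in $(n_0\fd)^{-1}$, with $\delta_1>0$. Let $m_0$ be a large constant with $P_j(\delta_1/4m_0)\ne0$. Choose $\nu\in1+n_0\OO$, with both conjugates of order $X^{1/4}$, so that
\[
t^*=t_0/\nu^2=\Bigl(\frac{m_0}2-\frac{\delta_1}8,\ \frac{m_0}2+\frac{\delta_1}8\Bigr)+o(1)\qquad(X\to\infty).
\]
Put $\gamma=\gamma_0d(1/\nu)$. We have to bound $a_\gamma(t^*)$.

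Let $\mathfrak e$ be the fractional ideal generated by the entries of $\gamma_0$, and let $b\in n_0\OO$. For every $\kappa$ the entries of $\gamma'=\gamma n(b)\kappa$ lie in $\nu^{-1}\mathfrak e$. Since $\det\gamma'=1$, this gives $\nu\mathfrak e^{-1}\subset\fa_{\gamma'}\subset\nu^{-1}\mathfrak e$. If $t\gg0$ and $\Tr t\le m_1$, the size of $(\gamma',t)$ is at most $m_1^2\Nm\nu^2/\Nm\mathfrak e^2$. On the other hand $X=\Nm t^*\Nm\nu^2/\Nm\fa_{\gamma_0}^2$. So this size is at most $X/2$ if $m_0$ was chosen large enough.

The number of such exponents $t$ is bounded by a power of $X$, uniformly in $b$ and $\kappa$. So are the index in $SL_2(\Z)$ of the group of the form $h$ attached to $\gamma n(b)$, and the number $Z$ of Lemma \ref{l:sturm}. For $Z$ we use that the coefficients of $u_{\xi|\gamma'}/\Nm\fa_{\gamma'}$ grow polynomially in the size, uniformly in $\gamma'$. The lemma now gives
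\[
\Bigl|\sum_{\Tr t=\Tr t^*}r_k(t)\,a_\gamma(t)\,e(\Tr bt)\Bigr|\le X^C\,\mathfrak m(X/2).
\]
Multiply the sum by $e(-\Tr bt^*)$ and average over $b$. Only the exponents $t^*+n\delta$, $n\in\Z$, survive, and a bounded number of them are totally positive. For $n\ne0$
\[
\Nm(t^*+n\delta)=\Nm t^*+n\delta_1(t_2^*-t_1^*)-n^2\delta_1^2\le\Nm t^*-\delta_1^2/2 .
\]
As $\Nm t^*$ is bounded, these exponents have size at most $\vartheta X$ for a constant $\vartheta\in(\frac12,1)$. Finally $r_k(t^*)$ is bounded away from $0$ by the choice of $m_0$. This proves \eqref{e:recur}.
\end{proof}

\section{Comparison of the cusps}\label{s:glue}

For a cusp $e=\gamma\infty$ with $\gamma\in\mathsf G'$ put $s_e=(u_{\xi|\gamma}+\Phi_\gamma)|\gamma^{-1}$. This is a smooth function with $\bar\partial s_e=\xi$. It is well defined up to multiples of $1_e$, where $1_\infty=1$ and $1_e=\Nm(\tau-e)^{-1}$ otherwise. The differences $\Psi_{e,e'}=s_e-s_{e'}$ are holomorphic. Call $e,e'$ \emph{adjacent} if $(e,e')=(\gamma\infty,\gamma0)$ for some $\gamma\in\mathsf G'$. Thus $\infty$, $0$ and any $b\in\Lambda^\times$ are pairwise adjacent.

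\begin{prop}\label{p:adj}
If $e,e'$ are adjacent, then $\Psi_{e,e'}\in\C1_e+\C1_{e'}$.
\end{prop}

\begin{proof}
Translating the data by $\mathsf G'$, we see that whatever is proved for $\Psi=\Psi_{\infty,0}$ holds for every adjacent pair. Put $\theta_i=\tau_i\partial_i$.

\emph{Step 1: a differential equation.} Apply \eqref{e:h} with $\gamma=d(a)$, $a\in\Lambda^\times$, and $\kappa=1,S$. We find that $R(\Psi|d(a))$ is zero if $k>1$, and is a combination of $1$ and $\tau^{-2}$ if $k=1$. Put
\[
\cD=\sum_{a=0}^j(-1)^a\binom ja^2\tau_1^a\tau_2^{j-a}\partial_1^a\partial_2^{j-a}\quad(k>1),\qquad
\cD=(\theta_1+\theta_2)(\theta_1+\theta_2+2)\quad(k=1).
\]
Then $\cD\Psi$ vanishes on the curves $(a_1^2\tau,a_2^2\tau)$. They are dense in a real hypersurface, so $\cD\Psi=0$. Let $n$ be the order of $\cD$. Each operator $\tau_1^a\tau_2^{n-a}\partial_1^a\partial_2^{n-a}$ occurs in $\cD$ with a non-zero coefficient. For $b\in\Lambda$ let $\cD_b$ be obtained from $\cD$ by replacing $\tau_i$ with $\tau_i-b_i$. Then $\cD_b\Psi_{\infty,b}=0$.

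\emph{Step 2: $\Psi$ extends holomorphically near every $x\in(\R^\times)^2$.} We use Sato's theorem \cite[Ch.~IX]{Hoe90}: the analytic wave front set of a hyperfunction solution of an analytic linear differential equation lies in the characteristic set. Let $\zeta\ne0$ be a covector at $x$. The principal symbol of $\cD_b$ at $(x,\zeta)$ is a non-zero polynomial in $(b_1,b_2)$. In the coordinates $-1/\tau_i$ the same applies to the operator $\cD_{-1/b}$, which annihilates $\Psi_{b,0}|S$. Choose $b\in\Lambda^\times$ for which both symbols are non-zero. Then $(x,\zeta)$ is not in the wave front set of the boundary value of $\Psi=\Psi_{\infty,b}+\Psi_{b,0}$. So this boundary value is analytic near $x$. The claim follows, because a holomorphic function is determined by its boundary value.

\emph{Step 3: $\Psi$ is a function of $\tau_1\tau_2$.} By Step 2 for the pair $(b,0)$, the function $\Psi_{b,0}$ is holomorphic at $(\infty,\infty)$. Hence $\cD_b\Psi=\cD_b\Psi_{b,0}$ is given by a Laurent series when $|\tau_1|$ and $|\tau_2|$ are large. The operator $\cD_b$ is a polynomial in $(b_1,b_2)$ whose coefficients of degree $n$ are non-zero multiples of the $\partial_1^a\partial_2^{n-a}$. By interpolation in $b$, every function
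\[
\psi_a=\tau_1^a\tau_2^{n-a}\partial_1^a\partial_2^{n-a}\Psi\qquad(0\le a\le n)
\]
is given by such a Laurent series.

Take a unit $\varepsilon\ne\pm1$ of norm $1$ such that $d(\varepsilon)$ fixes the data. It fixes the cusps $\infty$ and $0$, so $\Psi(\varepsilon^2\tau)-\Psi(\tau)=c+c'/\tau_1\tau_2$. Comparing the Laurent coefficients of $\psi_a(\varepsilon^2\tau)$ and $\psi_a(\tau)$, we find that $c'=0$ and that $\psi_a$ contains only powers of $\tau_1\tau_2$. Exchanging the two cusps gives $c=0$.

Now $\Psi'=(\theta_1-\theta_2)\Psi$ has all its derivatives of order $n$ equal to zero, because $(\theta_1-\theta_2)\psi_a=0$. So $\Psi'$ is a polynomial. It is invariant under $\varepsilon^2$, hence a polynomial in $\tau_1\tau_2$. Thus $\Psi(e^y\tau_1,e^{-y}\tau_2)$ is a periodic function of $y\in\R$ with constant derivative, and $\Psi'=0$.

\emph{Step 4.} Use the local coordinates $x=\tau_1\tau_2$ and $y=(\tau_1-1)(\tau_2-1)$. By Step 3 for the three pairs formed from $\infty,1,0$, the identity $\Psi-\Psi_{\infty,1}=\Psi_{1,0}$ has the form
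\[
\Psi_0(x)-\Psi_1(y)=y^{-1}\Psi_2(x/y).
\]
The right hand side is homogeneous of degree $-1$, so $(x\Psi_0(x))'=(y\Psi_1(y))'$. Both sides are therefore constant, and $\Psi\in\C+\C/\tau_1\tau_2$.
\end{proof}

We can now finish the proof of Theorem \ref{t:det}. For adjacent cusps write $\Psi_{e,e'}=c(e,e')1_e-c(e',e)1_{e'}$. The functions $1_e$ are linearly independent, so $c(e,e')=c(e,e'')$ whenever $e,e',e''$ are pairwise adjacent. The cusps adjacent to $\infty$ are the elements of $\Lambda$, and two of them are adjacent if they differ by a unit. Since the units generate $\Lambda$, the number $c(e,e')=c(e)$ does not depend on $e'$. So $s_e-c(e)1_e$ is the same function for adjacent cusps. As $\mathsf G'$ is generated by $\mathsf B'$ and $S$, it is the same function $s$ for all cusps in $\mathsf G'\infty$. For $g\in\Gamma$ the difference $s|g-s$ is a multiple of every $1_e$, hence zero. This proves the theorem. \qed

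\section{The rational structure}\label{s:rat}

Let $\sigma\in\Aut(\C)$ act on roots of unity through $\epsilon\in\widehat\Z^\times$, and let $\gamma_\sigma\in SL_2(\widehat F)$ be the conjugate of $\gamma$ by $\operatorname{diag}(\epsilon,1)$. Let $\sigma$ act on elliptic and Hilbert modular forms through their coefficients at $\infty$, and on $\cS$ through the values. In all three cases
\begin{equation}\label{e:shim}
(h|\gamma)^\sigma=h^\sigma|\gamma_\sigma .
\end{equation}
For modular forms see \cite[\S1]{Shi78}. For $\cS$ one checks this on $n(b)$, $d(a)$ and $S$. In particular $\cF_k$ is spanned by rational forms, and $\bff$ has rational coefficients if $f$ and $\varphi$ are rational.

On an inverse limit of finite-dimensional spaces we call a linear form \emph{continuous} if it factors through one of them.

\begin{prop}\label{p:rat}
The space $\cC(N)$ is an inverse limit of finite-dimensional spaces defined over $\Q$. The subspace $\cC_0(N)$ is closed and carries the topology given by the Fourier coefficients. The forms $c\mapsto\{f,c|\gamma\}$ are continuous. The rational structures are compatible as $N$ varies, and
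\[
\{f,c\}^\sigma=\{f^\sigma,c^\sigma\},\qquad(c|\gamma)^\sigma=c^\sigma|\gamma_\sigma .
\]
\end{prop}

\begin{proof}
We may suppose that $N$ is large. Let $Y$ be the compactification of $\Gamma(N)\backslash\HH^2$ in which each cusp is resolved by a cycle of smooth rational curves, and let $\Delta$ be the union of the cycles. Fourier expansions trivialize the line bundle $\omega$ of forms of weight one near each cycle. Let $\omega_n\subset\omega$ be the subsheaf of sections which in these trivializations are locally constant on $n\Delta$:
\[
0\to\omega(-n\Delta)\to\omega_n\to\C_\Delta\to0 .
\]
The groups $H^0$ and $H^1$ of $\C_\Delta$ are those of the dual graph, in the Zariski as well as in the analytic topology, and they map isomorphically to those of $\OO_\Delta$. So $H^1(Y,\omega_n)$ is finite-dimensional and the same in both topologies, and $H^1(Y,\omega_1)=H^1(Y,\omega)$. By \eqref{e:shim}, the modular forms with rational coefficients define models of $Y$ and $\omega_n$ over $\Q$.

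To a pair $(\xi,\Phi)$ of level $N$ we attach an $\omega_n$-torsor. It consists of the local solutions of $\bar\partial s=\xi$ such that, at each cusp $\gamma\infty$, the function $s|\gamma-u_{\xi|\gamma}$ extends across $\Delta$ and equals $\Phi_\gamma$ plus a constant on $n\Delta$. This gives a map
\[
\cC(N)\to\cC'=\varprojlim_nH^1(Y,\omega_n).
\]

The map $\tau\mapsto\gamma(\tau,\tau)$ sends a compact modular curve to $Y$. For large $n$ the operator $s\mapsto f\,R(s|\gamma)\,dq/q$ takes sections of $\omega_n$ to meromorphic differentials without residues on this curve. Passing to $H^1$ and taking the trace, we obtain $\{f,c|\gamma\}$, up to sign and the index of the curve. So the pairings extend continuously to $\cC'$, and $\cC(N)\to\cC'$ is injective by Corollary \ref{c:det}. This description is algebraic, and $R$ is defined over $\Q$ because $r_k(t)\in\Q$. Hence
\begin{equation}\label{e:gal}
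\{f,c|\gamma\}^\sigma=\{f^\sigma,c^\sigma|\gamma_\sigma\}\qquad(c\in\cC').
\end{equation}

We now describe the image of $\cC(N)$. Elements of $\cW(N)$ are the formal sections of $\omega(-\Delta)$ along $\Delta$, so the kernel of $\cC'\to H^1(Y,\omega)$ is $\cC_0(N)$. The kernel of $H^1(Y,\omega)\to H^1(\Delta,\C)$ is the interior cohomology. By \cite{Har90} it is represented by square integrable harmonic forms. These are cuspidal, since the residual spectrum of $SL_2$ consists of the constants. Therefore $\cC(N)$ is the inverse image in $\cC'$ of the subspace of $H^1(\Delta,\C)$ given by the theta forms.

At the cusp $\gamma\infty$, the class of a theta form attached to $\varphi$ is the monodromy of $(\varphi|\gamma)(0)\log v_i$ under the units. This is $(\varphi|\gamma)(0)$ times an integral class times the logarithm of the fundamental unit. By \eqref{e:shim} the span of these classes is stable under $\Aut(\C)$. So $\cC(N)$ is closed in $\cC'$ and defined over $\Q$. The remaining assertions follow from \eqref{e:gal} and Corollary \ref{c:det}.
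\end{proof}

\chapter{Special values of Green's functions}

In Section \ref{s:per} we show that for $k>1$ the numbers $\{f,c_1(\varphi)\}$ are the values of the Green functions. For $k=1$ they are logarithms of values of Borcherds products (Section \ref{s:bor}). In Section \ref{s:wt} we conclude that both span the same space.

\section{Green's functions as periods}\label{s:per}

Let $\xi=\xi_\sigma(\varphi)$. The constant term in $x$ of $(f|\kappa)Ru_{\xi|\kappa}$ tends to $0$ as $y\to\infty$. So Stokes' formula gives
\begin{equation}\label{e:stokes}
\{f,c_\sigma(\varphi)\}=\lim_{T\to\infty}\int\Av_\kappa\,(f|\kappa)\cdot2\I\frac{\partial}{\partial\bar\tau}Ru_{\xi|\kappa}\;dx\,dy,
\end{equation}
where the integral is over the part $y\le T$ of the standard fundamental domain.

\begin{prop}\label{p:green}
If $k>1$, then $\{f,c_1(\varphi)\}=D^{\frac{k-1}2}G_{f,\varphi}(z_1,z_2)$.
\end{prop}

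\begin{proof}
Since $\bff$ has negative weight, it is the Poincar\'e series of $\sum_{m>0}\phi_m\chi_m(y)q^{-m}$, where $\chi_m(y)=1-\Gamma(2j+1,4\pi my)/(2j)!$. We unfold \eqref{e:stokes} against it, as in \cite[\S1.3 and Theorem 2.14]{Bru02}. Let $x\in V$ have $Q(x)=t$ and $\det x=m>0$. We have
\[
\Gamma(0,4\pi|t_1|v_1)\,\bq^t=\int_{|t_1|}^\infty e\bigl((t_1+s)\tau_1+t_2\tau_2-s\bar\tau_1\bigr)\frac{ds}s,
\]
and $R$ takes the exponential to $D^{j/2}(m+s)^jP_j\bigl(\frac{t_2-t_1-s}{m+s}\bigr)e^{-4\pi sy}q^m$. Also
\[
\int_0^\infty\chi_m(y)\,\frac{d}{dy}e^{-4\pi sy}\,dy=-\Bigl(\frac m{m+s}\Bigr)^{2j+1}.
\]
So the contribution of $x$ is $-D^{j/2}\phi_m(x)$ times
\[
\int_{|t_1|}^\infty(m+s)^jP_j\Bigl(\frac{t_2-t_1-s}{m+s}\Bigr)\Bigl(\frac m{m+s}\Bigr)^{2j+1}\frac{ds}s
=m^j\int_{-1}^1P_j(u)\Bigl(\frac{1+u}{1+T}\Bigr)^j\frac{du}{T-u},
\]
where now $T=(t_2-t_1)/m$. As $P_j$ is orthogonal to polynomials of lower degree, the factor $\bigl(\frac{1+u}{1+T}\bigr)^j$ may be replaced by $1$. The last integral is then $2\mathcal Q_j(T)$, and \eqref{e:cosh} completes the proof.
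\end{proof}

\section{Borcherds products}\label{s:bor}

We use the following form of Borcherds' theorem \cite{Bor98}, due to Howard and Madapusi Pera \cite[Theorem A]{HM20}.

\begin{thm}\label{t:HM}
Let $\tilde V$ be a rational quadratic space of signature $(n,2)$. Let $\tilde\bff=\sum\tilde\phi_mq^{-m}$ be a weakly holomorphic form of weight $1-\frac n2$ for its Weil representation, with rational coefficients and $\tilde\phi_0(0)=0$. After $\tilde\bff$ is replaced by a positive multiple, there is a rational function $\psi$ over $\Q$ on the Shimura variety of $\operatorname{GSpin}(\tilde V)$ such that $-2\log|\psi|$ is the regularized theta integral of $\tilde\bff$.

If the $p$-component of $\tilde\bff$ is the characteristic function of a self-dual lattice, one can also arrange that the divisor of $\psi$ on the smooth model over $\Z_{(p)}$ is the special divisor $\sum_{m>0}\mathcal Z(m,\tilde\phi_m)$.
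\end{thm}

Here $\mathcal Z(m,\tilde\phi_m)$ is the locus where the Kuga--Satake abelian variety has a special endomorphism $x$ of norm $m$, counted with the weight given by the part of $\tilde\phi_m$ prime to $p$. We shall work in $\Qb^\times\otimes\Q$, so the multiple plays no role.

Let $\bU$ be the quotient of $\Qb^\times\otimes\Q$ by the elements all of whose conjugates have absolute value $1$. An element $\alpha\in\bU$ is determined by the numbers $\log|\sigma\alpha|$.

Let $f\in\cF_1$ and $\varphi$ be rational. Then $-\{f,c_\sigma(\varphi)\}$ is, by \eqref{e:stokes}, the regularized theta integral of $\bff$ at the point $(A_1^\sigma,A_2^\sigma)$ of the Shimura variety of $V$. So the class $\alpha(f,\varphi)\in\bU$ of $\psi(z)^2$ satisfies
\begin{equation}\label{e:alpha}
\log|\sigma\alpha(f,\varphi)|=\{f,c_\sigma(\varphi)\}\qquad\text{for all }\sigma .
\end{equation}

Let $J=\prod_pJ_p\subset\widehat E^1$ be a compact open subgroup stable under $\Gal(E/\Q)$, and let $H\subset H_\infty$ be its fixed field. It is Galois over $\Q$, and these fields exhaust $H_\infty$. Let $\cS^J$ be the space of $J$-invariant functions and $\bU_H$ the image of $H^\times\otimes\Q$ in $\bU$. By \eqref{e:rec} and \eqref{e:alpha}, the element $\alpha(f,\varphi)$ is fixed by $\Gal(\Qb/H)$ if $\varphi\in\cS^J$. Taking norms we see that it lies in $\bU_H$. We denote by $\bL_H\subset\bU_H$ the $\Q$-span of these elements.

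\section{Independence of the weight}\label{s:wt}

\begin{thm}\label{t:wt}
\begin{enumerate}
\item For each $\Q$-linear map $\lambda:\bU\to\C$ there is a unique $\mathsf G$-equivariant linear map $c_\lambda:\cS\to\cC$ such that
\begin{equation}\label{e:cl}
\{f,c_\lambda(\varphi)\}=\lambda(\alpha(f,\varphi))
\end{equation}
for rational $f\in\cF_1$ and rational $\varphi$. On $\cS^J$ it depends only on the restriction of $\lambda$ to $\bL_H$. For $\lambda=\log|\sigma\,\cdot\,|$ it equals $c_\sigma$.
\item Let $k>1$. For rational $f\in\cF_k$ and rational $\varphi\in\cS^J$ there is $\alpha(f,\varphi)\in\bL_H$ satisfying \eqref{e:cl} for all $\lambda$. For each $k$ these elements span $\bL_H$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\sigma_1,\dots,\sigma_n$ represent the infinite places of $H$. Embed $\bL_H$ in $\C^n$ by the maps $\log|\sigma_i\,\cdot\,|$. For rational $f\in\cF_k$ and rational $\varphi\in\cS^J$ put $v(f,\varphi)=(\{f,c_{\sigma_i}(\varphi)\})_i\in\C^n$. For $k=1$ this is the image of $\alpha(f,\varphi)$.

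Let $\lambda=(\lambda_1,\dots,\lambda_n):\C^n\to\C$ be any $\Q$-linear map. Write the map $c_{\sigma_i}:\cS^J\to\cC$ as a matrix with respect to the rational structures, apply $\lambda_i$ to its entries, and add the results over $i$. We obtain a linear map $c_\lambda:\cS^J\to\cC$. Equivariance under $\mathsf G$ is a system of linear equations on the entries, each involving finitely many of them. By \eqref{e:shim} and Proposition \ref{p:rat} this system is stable under $\Aut(\C)$, hence equivalent to one with rational coefficients. So $c_\lambda$ is equivariant. For rational $f$ the linear form $\{f,\cdot\}$ is rational, and therefore
\[
\{f,c_\lambda(\varphi)\}=\lambda(v(f,\varphi))
\]
in every weight.

Fix $k$. By Corollary \ref{c:det}, the map $c_\lambda$ is zero if and only if $\lambda$ kills all the $v(f,\varphi)$ with $f\in\cF_k$. Hence the $\Q$-span of these vectors does not depend on $k$, and it equals $\bL_H$. This gives (2) and the existence in (1) on $\cS^J$. Uniqueness follows from Corollary \ref{c:det}, and it shows that the maps for different $J$ agree.
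\end{proof}

The continuous linear forms $\{f,\cdot\,|\gamma\}$ with $f\in\cF_1$ separate the points of $\cC(N)$, so they span its continuous dual. This gives:

\begin{cor}\label{c:coord}
Let $\varphi\in\cS^J$ have level $N$, and let $l$ be a continuous linear form on $\cC(N)$. There is $\alpha\in\bL_H\otimes\C$ such that $l(c_\lambda(\varphi))=\lambda(\alpha)$ for all $\lambda$.
\end{cor}

\chapter{The group of values}

It remains to compute $\bL_H$. We do this by finding the linear forms $\lambda$ which vanish on it. Section \ref{s:val} describes $c_\lambda$ when $\lambda$ is a combination of valuations. Section \ref{s:split} shows that primes outside $\Sigma$ do not occur in $\bL_H$. Sections \ref{s:units} and \ref{s:ss} show that all units and all primes in $\Sigma$ do occur. Theorems A and B are deduced in Section \ref{s:end}.

\section{Valuations}\label{s:val}

Valuations $w$ of $\Qb$ above $p$ are normalized by $w(p)=1$. If $\rho\in\Gal(\Qb/\Q)$ is any complex conjugation, then $w+w\rho$ is a linear form on $\bU$. A \emph{$p$-adic form} is a complex linear combination of such forms with $w\mid p$.

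\begin{lem}\label{l:dec}
Every $\Q$-linear map $\lambda:\bU_H\to\C$ can be written as $\lambda_\infty+\sum_p\lambda_p$. Here $\lambda_p$ is a $p$-adic form, and $\lambda_\infty=\sum a_\sigma\log|\sigma\,\cdot\,|$ is a sum over the infinite places of $H$ with $\sum_{i(\sigma)=2}a_\sigma=0$.
\end{lem}

\begin{proof}
By Dirichlet's theorem and the product formula there is such a $\lambda_\infty$ which agrees with $\lambda$ on units. Then $\lambda-\lambda_\infty$ is a linear form on divisors. Choose a Galois equivariant section of the divisor map on $H^\times\otimes\Q$. It lifts a divisor killed by all $1+\rho$ to an element which is trivial in $\bU$. So $\lambda-\lambda_\infty$ vanishes on such divisors, and its part above $p$ is a combination of the forms $w+w\rho$.
\end{proof}

For a prime $\ell$ let $\cS_\ell$ be the Schwartz space of $V_\ell$. Let $\cS_\ell^0$ be the subspace of those $\varphi$ for which $(\varphi|\kappa)(0)=0$ for all $\kappa\in SL_2(\Z_\ell)$. It contains $\varphi-\varphi\circ g$ for all $\varphi\in\cS_\ell$ and $g\in SO(V_\ell,\det)$. Note also that
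\begin{equation}\label{e:orbit}
Q\text{ is not constant on the $SO(V_\ell,\det)$-orbit of any }x\ne0 .
\end{equation}
Indeed, the orbit is Zariski dense in a level set of $\det$, and $\Tr\sqrt D\,Q$ is not proportional to $\det$.

\begin{lem}\label{l:gen}
The translates of $\cS_\ell^0$ under $SL_2(F\otimes\Q_\ell)$ span $\cS_\ell$.
\end{lem}

\begin{proof}
Let $\eta$ be a distribution which kills these translates. Then all translates of $\eta$ are invariant under $SO(V_\ell,\det)$. Using the elements $n(b)$ we see that $Q(gx)=Q(x)$ for all $g$ and all $x$ in the support of $\eta$. By \eqref{e:orbit}, $\eta$ is supported at $0$. The same holds for its Fourier transform, so $\eta=0$.
\end{proof}

Let $w\mid p$ and put $V_w=\Hom(A_{2,w},A_{1,w})\otimes\Q$. If $p\notin\Sigma$, one of the curves has endomorphism algebra $K_1$ or $K_2$ and the other does not, so $V_w=0$. If $p\in\Sigma$, both curves are supersingular. Then $V_w$ is a line over $E$ on which $Q$ is totally positive, and Tate modules identify it with $V$ at all primes different from $p$.

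We now define multiplicities for an arbitrary level at $p$. Write $M_p=M_2(\Z_p)$, fix $n$, and let $\cS_{p,n}\subset\cS_p$ be the space of functions on $p^{-n}M_p/p^nM_p$. Let $W$ be the rational span of the lattice $E_8$, with its form $Q_W$. Since $E_8\otimes\Z_p\cong(M_p,-\det)\oplus(M_p,\det)$, the space $V_p\oplus W_p$ contains the self-dual lattice
\[
L=\{(x,y_1,y_2)\mid x\in p^{-n}M_p,\ x-y_1\in p^nM_p,\ y_2\in M_p\}.
\]
As $y$ runs over $(L\cap W_p)^\vee/(L\cap W_p)$, the functions $1_L(\,\cdot+y)$ run over a basis of $\cS_{p,n}$.

The point $z$ maps to the Shimura variety of $V\oplus W$ with the level defined by $L$ at $p$. The Clifford algebra of $V$ is the endomorphism algebra of $H_1(A_1\times A_2,\Q)$, so the Kuga--Satake variety $A$ of the image of $z$ is isogenous to a power of $A_1\times A_2$. It has good reduction, and the special quasi-endomorphisms of $A_w$ form the space $V_w\oplus W$ (see \cite[\S6]{HM20}).

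For $x\in(V_w\oplus W)\otimes\Q_p$ let $\mu(x)\in[0,\infty]$ be the supremum of the $\nu$ such that $x$ lifts to an endomorphism of $A[p^\infty]$ modulo $p^\nu$. We put $\mu(x)=0$ if $x$ is not an endomorphism. For $0<\nu<\infty$ the set $\{\mu\ge\nu\}$ is a lattice, and $\mu=\infty$ on $L\cap W_p$. The quadratic form is integral on the lattice $\{\mu>0\}$, so $\mu(x+y)=0$ unless $y\in(L\cap W_p)^\vee$. Hence there is a unique function $\mu_w(x,\varphi_p)$, linear in $\varphi_p\in\cS_{p,n}$, with
\[
\mu_w\bigl(x,1_L(\,\cdot+y)\bigr)=\mu(x+y)\qquad(0\ne x\in V_w,\ y\in W_p).
\]
For $\varphi=\varphi_p\otimes\varphi^p$ we put
\[
\Theta_w(\varphi)=\sum_{0\ne x\in V_w}\mu_w(x,\varphi_p)\,\varphi^p(x)\,\bq^{Q(x)} .
\]

\begin{prop}\label{p:val}
Let $\lambda=\sum a_ww$ be a $p$-adic form and let $\ell\ne p$. Fix $\varphi_p\in\cS_{p,n}$ and $\varphi_\ell\in\cS_\ell^0$. For $\varphi=\varphi_p\otimes\varphi_\ell\otimes\varphi'$ the class $c_\lambda(\varphi)$ has a unique representative $\Phi(\varphi)\in\cW$ with
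\[
\Phi(\varphi)_1=2\sum_wa_w\Theta_w(\varphi).
\]
The map $\varphi'\mapsto\Phi(\varphi)$ commutes with the part of $SL_2(\widehat F)$ prime to $p\ell$.
\end{prop}

\begin{proof}
Let $\cS'$ be the tensor product of $\cS_{p,n}$, of a space $\cS_\ell^0\cap\cS_{\ell,n'}$ containing $\varphi_\ell$, and of the full Schwartz space at the other primes. It is spanned by rational functions. Take $n_0=(p\ell)^r$ with $r$ large. Then $\mathsf G'$ preserves $\cS'$.

We check first that $\Theta_w$ commutes with $\mathsf B'$ on $\cS'$. Only the component at $p$ needs an argument. For $n(b)$ with $b\in\Z_p$ we use that $\deg x+Q_W(y)\in\Z_p$ when $\mu(x+y)>0$. For $b\in p^r\OO_p$ we use that $\mu$ has bounded support. For $d(a)$ with $a\in\Z_p^\times$ we use that $\mu(ax+ay)=\mu(x+y)$. Finally let $a\in1+p^r\OO_p$ and $y\in(L\cap W_p)^\vee$, so that $p^{2n}y\in L$. An order of $E$ acts on the homomorphisms from $A_2$ to $A_1$ over every base, and $A$ is isogenous to a power of $A_1\times A_2$. So for large $r$
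\[
\mu((a-1)x)\ge\mu(p^{2n}x)\ge\mu(x+y).
\]
Hence $\mu(ax+y)\ge\mu(x+y)$, and equality follows by symmetry. Thus for $\varphi\in\cS'$ the series $\Theta_w(\varphi|\gamma)$ make up a formal form $\Phi_w(\varphi)$ on $\mathsf G'$.

Let $f\in\cF_1$ and $\varphi\in\cS'$ be rational. For a Schwartz function $\chi$ on $W$ away from $p$ consider
\[
\sum_{y\in W}\chi(y)\,1_L(\,\cdot+y)\,q^{Q_W(y)}\ \in\ \cS_{p,n}.
\]
For each $\tau\in\HH$ these vectors span $\cS_{p,n}$, as one sees by shrinking the support of $\chi$ to a single $y$. So we have a surjection of vector bundles on the affine modular curve, and it is surjective on weakly holomorphic sections. Therefore
\[
\bff=\sum_{y\in W}\tilde\bff(\,\cdot+y)\,q^{Q_W(y)}
\]
for a weakly holomorphic form $\tilde\bff$ of weight $-4$ for $V\oplus W$. We can take $\tilde\bff$ rational, with $p$-component $1_L$, and with $\ell$-component in $\cS_\ell^0\otimes\cS(W_\ell)$.

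The coefficients of $\tilde\bff$ vanish on $W$. So Theorem \ref{t:HM} applies, and the divisor of the resulting function $\tilde\psi$ does not pass through $z$. On the Shimura variety of $V$ the theta integrals of $\tilde\bff$ and $\bff$ have the same integrand. Hence $\tilde\psi(z)^2$ represents $\alpha(f,\varphi)$. Intersecting the divisor of $\tilde\psi$ with the closure of $z$, we obtain
\[
w(\tilde\psi(z))=\sum_{x\in V_w,\ y\in W}\tilde\phi^{\,p}_{\deg x+Q_W(y)}(x+y)\,\mu(x+y)=\{f,(0,\Phi_w(\varphi))\}.
\]
By linearity, $\{f,c_\lambda(\varphi)\}=2\sum a_w\{f,(0,\Phi_w(\varphi))\}$ for all $f\in\cF_1$ and $\varphi\in\cS'$. Corollary \ref{c:det}(2) now gives a representative $\Phi(\varphi)$ which extends $2\sum a_w\Phi_w(\varphi)$.

It is unique, because a modular form of weight one with constant expansion is zero. Uniqueness gives $\Phi(\varphi|\gamma)=\Phi(\varphi)|\gamma$ for $\gamma\in\mathsf G'$, and the last assertion follows by strong approximation.
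\end{proof}

\begin{rem}\label{r:one}
If $\varphi_p=1_{M_p}$, the same proof works with $W=0$, $L=M_p$ and $\tilde\bff=\bff$, and no condition at $\ell$ is needed. The special endomorphisms are then the homomorphisms from $A_2$ to $A_1$, so $\mu_w(x,\varphi_p)$ is the number $\mu_w(x)$ of the introduction.
\end{rem}

Together with Lemma \ref{l:gen} the proposition gives:

\begin{cor}\label{c:val}
If $\lambda$ is a $p$-adic form, then $c_\lambda(\cS)\subset\cC_0$.
\end{cor}

\section{Split primes}\label{s:split}

A prime of $F$ above $p$ is non-split in $E$ if and only if the decomposition group of $p$ in $\Gal(E/\Q)$ contains complex conjugation. This is the case if and only if $p\in\Sigma$.

\begin{prop}\label{p:split}
If $p\notin\Sigma$ and $\lambda$ is a $p$-adic form, then $c_\lambda=0$.
\end{prop}

\begin{proof}
Choose another prime $\ell\notin\Sigma$. By Lemma \ref{l:gen} it is enough to show that the forms $\Phi(\varphi)$ of Proposition \ref{p:val} vanish. Fix $\gamma\in\mathsf G$ and $t\gg0$. View the $t$-th coefficient of $\Phi(\varphi)_\gamma$ as a linear form in $\varphi'|\gamma$. By the equivariance under the elements $n(b)$, it is supported on the set $Q=t$. If it is not zero, then $Q$ represents $t$ at all finite places prime to $p\ell$. At the places above $p\ell$ the form $Q$ is hyperbolic, so it represents $t$ there too. It also represents $t$ at the second real place, but not at the first. This contradicts Hilbert's reciprocity law.
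\end{proof}

\section{Units}\label{s:units}

In this section and the next, $\lambda=\lambda_\infty+\sum\lambda_p$ is a linear form on $\bU_H$ which vanishes on $\bL_H$, decomposed as in Lemma \ref{l:dec}. Let $\varphi\in\cS^J$ have level $N$. By Corollary \ref{c:coord},
\begin{equation}\label{e:sum}
c_{\lambda_\infty}(\varphi)+\sum_pc_{\lambda_p}(\varphi)=0\quad\text{in }\cC(N),
\end{equation}
and each continuous linear form vanishes on almost all terms.

\begin{prop}\label{p:units}
We have $\lambda_\infty=0$.
\end{prop}

\begin{proof}
Since $\cC_0(N)$ is closed, Corollary \ref{c:val} and \eqref{e:sum} give $c_{\lambda_\infty}(\varphi)\in\cC_0$. So $\xi=\sum a_\sigma\xi_\sigma(\varphi)$ equals $\bar\partial s$ for a smooth modular form $s$. By the normalization of $\lambda_\infty$ we have $\beta_2=0$ at every cusp, and then $\beta_1=0$ by \eqref{e:beta}. Thus $\xi$ is a harmonic cusp form and $s$ has moderate growth. By Stokes' formula $\langle\xi,\xi\rangle=\langle s,\bar\partial^*\xi\rangle=0$. So $\xi=0$ for every $\varphi\in\cS^J$.

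Fix $\sigma_0$ and $0\ne x_0\in V^{\sigma_0}$. Choose $\varphi$ whose restriction to $\widehat E^1x_0$ is the characteristic function of $Jx_0$. By \eqref{e:rec}, the exponent $Q(x_0)$ occurs in $\xi_\sigma(\varphi)$ if and only if $\sigma$ and $\sigma_0$ give the same place of $H$. Hence $a_{\sigma_0}=0$.
\end{proof}

\section{Supersingular primes}\label{s:ss}

Let $p\in\Sigma$ and $w\mid p$. Let $\pp$ be the prime of $F$ below $w$, and $\pp'$ the other prime above $p$, if there is one. We write $x=x_\pp+x_{\pp'}$ for $x\in V_w\otimes\Q_p$, with $x_{\pp'}=0$ if $\pp'$ does not exist.

\begin{lem}\label{l:asym}
There is a natural $E$-linear isometry $V_{w,\pp'}=V_{\pp'}$. If $x_\pp$ is small enough, then
\[
\mu_w(x,\varphi_p)=\varphi_p(x_{\pp'})\,\mu(x_\pp)+\varphi^*(x_{\pp'})
\]
for a Schwartz function $\varphi^*$, and $\mu(ax_\pp)=\mu(x_\pp)+w(a)$ for $a\in\OO$. Moreover $\mu$ is invariant under translation by a lattice in $V_{w,\pp'}$.
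\end{lem}

\begin{proof}
By Grothendieck--Messing theory \cite{Mes72}, on the lattice $\{\mu\ge2\}$ the number $\mu(x)$ is the valuation of the map $o(x)$ which $x$ induces from the Hodge filtration to the Lie algebra. The map $o$ extends $\Q_p$-linearly, is compatible with isogenies, and vanishes on $W$. On $V_w$ it is a fixed multiple of the corresponding obstruction for $A_2\to A_1$, which lies in a line. Complex multiplications act on this line through $E\subset\Qb$, so $o(ax)=a\,o(x)$.

Hence $o$ vanishes on $V_{w,\pp'}$. The elements of $V_{w,\pp'}$ thus lift to quasi-homomorphisms of $p$-divisible groups in characteristic zero, and Tate modules give the isometry. The map $o$ is not zero on $V_{w,\pp}$, since otherwise a quaternion algebra would act on a one-dimensional formal group in characteristic zero.

For $x'\in V_{w,\pp'}\oplus W_p$ we have $o(x')=0$, so either $\mu(x')<2$ or $\mu(x')=\infty$. By Tate's theorem \cite{Tat67}, the second case occurs exactly when $x'$ preserves the Tate module of $A$, that is, when $x'\in L$. This gives the last assertion. If $\mu(x_\pp)\ge2$, then $\mu(x_\pp+x')$ equals $\mu(x_\pp)$ for $x'\in L$ and $\mu(x')$ for $x'\notin L$. The formula for $\mu_w$ follows.
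\end{proof}

We obtain an embedding $x\mapsto x^\pp$ of $V_w$ into the vectors of $\widehat V$ with zero component at $\pp$. As in \eqref{e:rec}, replacing $w$ by $w\sigma$ with $\sigma\in\Gal(\Qb/E)$ multiplies its image by $h_\sigma$. The decomposition group at $\pp$ is the image of $E^1_\pp$. So $w$ and $w\sigma$ agree on $H$ if and only if $h_\sigma\in E^1E_\pp^1J$.

\begin{prop}\label{p:ss}
For $p\in\Sigma$ the form $\lambda_p$ vanishes on $\bU_H$.
\end{prop}

\begin{proof}
Write $\lambda_p=\sum a_ww$ and fix $\pp\mid p$. Let $\varphi\in\cS^J$ be a product of local functions, with $\varphi_\ell\in\cS_\ell^0$ for some $\ell\ne p$. Let $\Phi$ be the representative of $c_{\lambda_p}(\varphi)$ given by Proposition \ref{p:val}, and let $N$ be a common level of $\varphi$ and $\Phi$. Choose a square $\pi\in\OO$ which generates a positive power of $\pp$ and is sufficiently close to $1$ at the other primes dividing $pN$.

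On any smooth representation of $SL_2(F_\pp)$ let $\Pi$ be the operator $\Nm(\pi)\,d(\pi^{-1})$ followed by the average over $n(\OO_\pp)$. Call a vector $v$ \emph{stable} if the sequence $v|\Pi^n$ is eventually constant. In the Weil representation of a plane over $F_\pp$, the operator $\Pi^n$ replaces $\varphi(x)$ by $\varphi(\pi^nx)$ and restricts it to the set $Q(x)\in\fd_\pp^{-1}$. If the plane is anisotropic, this set is compact and every vector is stable. This applies to $V_\pp$ and to the $V_{w,\pp}$.

\emph{Step 1: the class of $\Phi$ has a stable representative.} Let $p'\ne p$ be a prime. Apply Lemma \ref{l:gen} and Proposition \ref{p:val} to $\lambda_{p'}$, with an auxiliary prime different from $p$. We obtain a representative of $c_{\lambda_{p'}}(\varphi)$ which is the image of $\varphi_p$ under an $SL_2(F_\pp)$-equivariant map. It is therefore stable.

Choose $n$ so that $T=\Pi^{n+1}-\Pi^n$ kills $\varphi$. Then all the terms of \eqref{e:sum} lie in the closed subspace $\mathcal K=\{\Phi'\in\cW(N)\mid\Phi'|T\in M\}$ modulo $M(N)$. On $\mathcal K$ the operator $T$ is continuous and takes values in a finite-dimensional space of modular forms. The elements of $\mathcal K$ which are stable modulo $M$ form a subspace containing the kernel of $T$, so this subspace is closed. By \eqref{e:sum} and Proposition \ref{p:units} it contains $\Phi$. Thus $\Phi-g$ is stable for some $g\in M$.

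\emph{Step 2: computation of $\Phi|T$.} By the choice of $\pi$, the coefficient of $(\Phi|\Pi^n)_1$ at $t\in\fd_\pp^{-1}$ is the coefficient of $\Phi_1$ at $\pi^{2n}t$, and the other coefficients vanish. Apply Lemma \ref{l:asym}. For large $n$ the valuations above $\pp'$ contribute nothing to $\Phi|T$, and those above $\pp$ give
\[
\Phi|(\Pi^{n+1}-\Pi^n)=\theta:=2\sum_{w\mid\pp}a_w\,w(\pi)\sum_{x\in V_w,\ Q(x)\in\fd_\pp^{-1}}\varphi(x^\pp)\,\bq^{Q(x)} .
\]
It was enough to compare the expansions at $\infty$, since both sides are modular forms.

\emph{Step 3: $\theta=0$.} By Steps 1 and 2, $g|(\Pi^{n+1}-\Pi^n)=\theta$ for large $n$. Let $M'\subset M$ be the subrepresentation spanned by the theta series of the spaces $V_w$, $w\mid\pp$. It contains $\theta$ and consists of stable vectors. The representation $M$ is semisimple. Indeed, it is the direct sum of the cusp forms and their orthogonal complement, and constant terms embed the latter in a sum of unitary principal series. Projecting equivariantly onto $M'$, we may suppose that $g\in M'$. Then $g$ is stable, so $\theta=0$.

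\emph{Step 4.} Fix $w_0\mid\pp$ and $0\ne x_0\in V_{w_0}$. Choose $\varphi$ so that its restriction to $\widehat E^1x_0^\pp$ is a non-zero multiple of the characteristic function of $Jx_0^\pp$. This is compatible with the condition at $\ell$. Namely, let $\chi$ be the characteristic function of a small neighbourhood of $x_0$ in $V_\ell$. By \eqref{e:orbit} there is $g_0\in SO(V_\ell,\det)$ such that $\chi\circ g_0$ vanishes on $E^1_\ell x_0$, and we take for $\varphi_\ell$ the average of $\chi-\chi\circ g_0$ over $J_\ell$.

For this $\varphi$, the coefficient of $\theta$ at $Q(x_0)$ is a non-zero multiple of the sum of the $a_w$ over those $w$ which agree with $w_0$ on $H$. All these sums therefore vanish, and $\lambda_p=0$ on $\bU_H$.
\end{proof}

\section{Proof of the main theorems}\label{s:end}

\begin{proof}[Proof of Theorem A]
By Proposition \ref{p:green} and Theorem \ref{t:wt}, the left hand side of the theorem is the set of numbers $\log|\alpha|$ with $\alpha$ in the union of the spaces $\bL_H$.

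Let $\alpha\in H^\times\otimes\Q$ represent an element of $\bL_H$. By Proposition \ref{p:split} we have $w(\alpha\bar\alpha)=0$ for all $w$ above primes outside $\Sigma$. So $\alpha\bar\alpha\in\mathcal U\otimes\Q$, and $\log|\alpha|=\frac12\log|\alpha\bar\alpha|$ belongs to the right hand side.

Conversely, by Propositions \ref{p:units} and \ref{p:ss}, a linear form on $\bU_H$ which vanishes on $\bL_H$ is a sum of $p$-adic forms with $p\notin\Sigma$. It therefore vanishes on $\mathcal U\cap H^\times$. Hence $\bL_H$ contains the image of $\mathcal U\cap H^\times$. Since the fields $H$ exhaust $H_\infty$, the theorem follows.
\end{proof}

For the corollary in the introduction, note that $\log p$ belongs to the right hand side of Theorem A if and only if $p\in\Sigma$. For the fields $\Q(\sqrt{-7})$ and $\Q(\I)$ this gives the stated list of primes.

\begin{proof}[Proof of Theorem B]
Let $\varphi$ be the characteristic function of $M_2(\widehat\Z)$, and let $\alpha$ represent $\alpha(f,\varphi)$. Since $G_{f,\varphi}=2G_f$, Proposition \ref{p:green} gives $\alpha\bar\alpha=\beta^4$. Take $\lambda=w+\bar w$. By Remark \ref{r:one}, the class $c_\lambda(\varphi)$ is represented by a formal form $\Phi$ with $\Phi_\kappa=2\Theta_w(\varphi)+2\Theta_{\bar w}(\varphi)$ for all $\kappa\in SL_2(\Z)$. By \eqref{e:cl},
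\[
4\,w(\beta)=\lambda(\alpha)=\CT\bigl[f\cdot R\Phi_1\bigr]=2\,(n_w+n_{\bar w}).\qedhere
\]
\end{proof}

\end{document}
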